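\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\val}{\operatorname{val}}

\title{Optimal Lower Bounds for Deterministic Rounding and Maximum Cut\\ in the LOCAL model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
In this paper, we study how many rounds a deterministic distributed algorithm needs in order to round a fractional solution while approximately preserving a pairwise objective. When the fractional values are multiples of $2^{-k}$ and a relative loss of $\eps$ is allowed, the local rounding method does this in $O(k^2/\eps+k\log^* n)$ rounds. We prove that $\Omega(k^2/\eps)$ rounds are necessary for all large $n$, already for one quadratic objective on bipartite graphs of degree $\mathrm{poly}(2^k/\eps)$. Hence the dependence of local rounding on $k$ and $\eps$ is optimal up to a constant factor. The proof uses Brouwer's theorem to construct a graph in which whatever two neighbors learn about their outputs in the same round is positively correlated.

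The case $k=1$ is the maximum cut problem. We show that the deterministic complexity of a $(1/2-\eps)$-approximation is $\Theta(1/\eps+\log^* n)$ whenever $1/\eps\le \log\log\log n/\log\log\log\log n$. In particular, the ratio $1/2$, which a random cut achieves with no communication, cannot be achieved deterministically in $O(\log^* n)$ rounds.
\end{abstract}
\end{titlepage}

\section{Introduction}

Given a graph $G=(V,E)$, a fractional value for each vertex, and an objective that is a sum of terms each involving one vertex or two adjacent vertices, the rounding problem asks for integral values whose objective is almost as large as the fractional one. We consider this problem in the LOCAL model. Here $G$ is also the communication network, its $n$ vertices have distinct identifiers, and in every synchronous round each vertex may send an arbitrary message to each of its neighbors. The cost of an algorithm is the number of rounds until every vertex knows its own output. With randomness the problem is trivial, as rounding the vertices independently preserves the objective in expectation. Our question is what it costs to do without randomness.

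Deterministic rounding is behind many of the fastest known deterministic distributed algorithms. It appeared implicitly in the matching algorithm of Ha\'n\'ckowiak, Karo\'nski and Panconesi \cite{HKP98}, and was made explicit by Fischer \cite{Fis20}. It was then extended to hypergraph matching \cite{FGK17,Har19}, and by Ghaffari and Kuhn \cite{GK21} to $(\Delta+1)$-coloring.\footnote{Throughout, $\Delta$ is an upper bound on the degrees, $\log$ is to base $2$, and $\log^{(j)}$ is the $j$-fold iterated logarithm.} Faour, Ghaffari, Grunau, Kuhn and Rozho\v{n} \cite{FGGKR23} gave a general version for objectives of the form utility minus cost. If the values are multiples of $2^{-k}$ and the fractional utility is at least twice the fractional cost, then their algorithm loses an $\eps$ fraction of the objective and takes $O(k^2/\eps+k\log^* n)$ rounds. This procedure is used in the subsequent algorithms for maximal independent set and network decomposition \cite{GG23,GG24}.

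The term $k^2/\eps$ has a simple origin. The values are doubled $k$ times, each doubling may lose only an $\eps/k$ fraction, and a doubling with this loss takes $O(k/\eps)$ rounds. Very recently, Ghaffari and Grunau \cite{GG26} broke this barrier for matching, where they obtained $\widetilde O(\log^{3/2}\Delta)$ rounds in place of $O(\log^2\Delta)$. They describe the quadratic term as an apparent barrier for local rounding in general. Whether it can be avoided for general pairwise objectives has remained open.

The simplest instance of the rounding problem is maximum cut, where all the fractional values are $1/2$. Censor-Hillel, Levy and Shachnai \cite{CLS17} gave a deterministic $1/2$-approximation in $\widetilde O(\Delta+\log^* n)$ rounds. Kawarabayashi and Schwartzman \cite{KS18} gave a $(1/2-\eps)$-approximation in $O(1/\eps^2+\log^* n)$ rounds, and the defective coloring of \cite{GK21} improves this to $O(1/\eps+\log^* n)$. Bamas and Esperet \cite{BE20} showed that every constant ratio requires $\Omega(\log^* n)$ rounds. To our knowledge, no stronger lower bound was known for these ratios, even for $\eps=0$.

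The standard techniques do not seem to apply here. The bound of Kuhn, Moscibroda and Wattenhofer \cite{KMW16} holds for randomized algorithms too, so it says nothing about a problem that such algorithms solve in zero rounds. Round elimination \cite{BFH16} is designed for locally checkable problems, whereas a rounding algorithm only has to do well on the sum over all edges.

In this paper we show that general rounding requires $\Omega(k^2/\eps)$ rounds (Theorem \ref{thm:rounding}). The bound holds for the following task. Let $p=2^{-k}$, and for $x:V\to[0,1]$ let
\[
Q(x)=\sum_{\{u,v\}\in E}\bigl(p(x_u+x_v)-x_ux_v\bigr).
\]
The constant assignment $x\equiv p$ has utility $2p^2|E|$ and cost $p^2|E|$. The \emph{$(k,\eps)$-rounding problem} asks for $x:V\to\{0,1\}$ with $Q(x)\ge(1-\eps)p^2|E|$. It is a special case of the problem solved in \cite{FGGKR23}. Our hard graphs have degree $\Delta=O(2^{5k}/\eps^2)$, so for constant $\eps$ the bound reads $\Omega(\log^2\Delta)$.

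For $k=1$, $Q(x)$ is half the size of the cut defined by $x$. We obtain that for every $\eps\ge0$, a deterministic $(1/2-\eps)$-approximation of maximum cut requires $\Omega(\min\{1/\eps,\ \sqrt\Delta,\ \log^{(3)}n/\log^{(4)}n\})$ rounds (Theorem \ref{thm:cut}). The first term is tight, and we do not claim that the other two are. Our results also give no lower bound for a particular application of rounding such as matching, where additional structure helps \cite{GG26}.

The idea of the proof is as follows. Consider a random vertex, and the expectation of its output given what it has seen in the first $t$ rounds. This is a martingale that starts near $p$ and ends at $0$ or $1$, so on the logarithmic scale it has to travel a distance of order $k$. We connect the vertices so that the increments of neighbors in each round are positively correlated. A round in which the martingale travels a distance $\ell$ then loses an $\Omega(\ell^2)$ fraction of the objective, and $T$ rounds lose an $\Omega(k^2/T)$ fraction in total. This description is circular, since the martingale depends on the graph and the graph depends on the martingale. Brouwer's theorem resolves the circularity.

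Some of our ingredients are standard. Predicting the output from a smaller view is the basic step of round elimination \cite{BFH16}. We turn a distribution on views into a finite graph by matching half-edges of equal type, as in the generalized configuration model of Bordenave and Caputo \cite{BC15}. Removing identifiers by a Ramsey argument goes back to Naor and Stockmeyer \cite{NS95}. We use the partite theorem of Erd\H{o}s \cite{Erd64} for this step, which keeps $n$ a tower of constant height.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. Identifiers are taken from $[n]$, which only makes lower bounds stronger. Initially a vertex knows its identifier, its ports, and all the global parameters. In our hard graphs every edge has the same port number in $[\Delta]$ at both of its ends.

Until Section \ref{sec:lower} we fix integers $k\ge1$, $T\ge0$ and $\Delta\ge 2^{k+1}$, and we set
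\[
p=2^{-k},\qquad R=2/p,\qquad \delta=\sqrt{R/\Delta}\le1 .
\]
We also fix a number $N$ of colors, whose value is chosen in Section \ref{sec:graph}.

Consider the infinite $\Delta$-regular tree whose edges are properly labeled by the ports $[\Delta]$. Let $o$ be its root and let $o_i$ be the neighbor of $o$ through port $i$. Balls of the same radius around different vertices are identified by following ports. A \emph{$t$-view} is an arbitrary map from the ball of radius $t$ around $o$ to $[N]$, and $\Omega_t$ is the set of all $t$-views. The set $\Omega_{-1}$ consists of a single empty view. A view is \emph{rainbow} if all of its colors are distinct.

For $\omega\in\Omega_t$ with $t\ge0$, we denote by $\omega^-$ the $(t-1)$-view of $o$ inside $\omega$, and by $\omega^i$ the $(t-1)$-view of $o_i$ inside $\omega$. Two $t$-views $\alpha,\beta$ are \emph{$i$-compatible} if $\beta^-=\alpha^i$ and $\beta^i=\alpha^-$. This says that they agree on their overlap when they are placed at the two ends of an edge with port $i$. We regard the empty view as compatible with itself. Since we are in a tree, for $t\ge1$ the map $\omega\mapsto(\omega^-,\omega^1,\dots,\omega^\Delta)$ is a bijection from $\Omega_t$ to the tuples $(\alpha,\beta_1,\dots,\beta_\Delta)$ of $(t-1)$-views in which each $\beta_i$ is $i$-compatible with $\alpha$.

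Let $v$ be a vertex of a colored graph with ports as above, and suppose that all the vertices within distance $t$ of $v$ have degree $\Delta$. Following ports from $v$ and reading the colors defines the $t$-view of $v$. Reading the identifiers instead defines its \emph{identifier view}. By induction on $t$, the state of $v$ after $t$ rounds of a deterministic algorithm is a function of its identifier view of radius $t$.

\medskip

We use Brouwer's theorem, which states that every continuous map from a cube $[a,b]^m$ to itself has a fixed point. We also use the following form of a theorem of Erd\H{o}s \cite{Erd64}, and include its short proof.

\begin{claim}\label{claim:box}
Let $J_1,\dots,J_N$ be sets of size greater than $Ns^2M^{s^N}$. Every map from $J_1\times\dots\times J_N$ to a set of size $M$ is constant on some product $J'_1\times\dots\times J'_N$ with $J'_c\subseteq J_c$ and $|J'_c|=s$ for all $c$.
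\end{claim}

\begin{proof}
Some fiber $Z$ of the map has density at least $1/M$. Draw $s$ independent uniform samples from each of $J_1,\dots,J_j$ and one sample from each remaining set, and let $P_j$ be the probability that all the resulting tuples lie in $Z$. Given the samples from the other sets, the samples from $J_j$ succeed independently, so $P_j\ge P_{j-1}^s$ by Jensen's inequality. Hence $P_N\ge M^{-s^N}$. This exceeds the probability that two samples from the same set coincide.
\end{proof}

Section \ref{sec:tilt} defines the distributions on views from which the hard graphs are made. Section \ref{sec:correlation} shows that under these distributions the outputs of neighbors are positively correlated. Section \ref{sec:graph} converts the distributions into a finite graph with distinct identifiers. Section \ref{sec:lower} derives the two lower bounds and recalls the matching upper bound.

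\section{Tilted Distributions}\label{sec:tilt}

We construct, one radius at a time, a distribution $\mu_t$ for the $t$-view of a vertex, and a distribution $\pi^i_t$ for the $t$-views of the two ends of an edge with port $i$. Once $\mu_t$ is defined, for a function $g$ on $\Omega_t$ with values in $\R$ or in a Hilbert space we write
\[
\E_-g(\alpha)=\E_{\mu_t}[\,g(\omega)\mid\omega^-=\alpha\,],\qquad
\E_ig(\alpha,\beta)=\E_{\mu_t}[\,g(\omega)\mid\omega^-=\alpha,\ \omega^i=\beta\,],
\]
where $\alpha$ and $\beta$ are $i$-compatible. We also view these as functions of $\omega$. Similarly, $\mu_t(\omega\mid\alpha,\beta)$ denotes the probability of $\omega$ given $\omega^-=\alpha$ and $\omega^i=\beta$, with $i$ clear from the context. Let $H=L^2(0,\infty)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$.

\begin{definition}[Tilted Distributions]\label{def:tilt}
Let $f=(f_0,\dots,f_T)$, where $f_t:\Omega_t\to[p,1+p]$. The distributions $\mu_{-1}$ and $\pi^i_{-1}$ are trivial, and $\mu_0$ is uniform. For $1\le t\le T+1$, let
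\[
\mu_t(\omega)=\mu_{t-1}(\omega^-)\prod_{i\in[\Delta]}\pi^i_{t-1}(\omega^i\mid\omega^-).
\]
For $0\le t\le T$, define the following functions of $\omega\in\Omega_t$:
\[
\rho_t=\frac{f_t}{\E_-f_t},\qquad F_t=\mathbf 1_{(0,\rho_t)}\in H,\qquad
\chi_{t,i}=\min\Bigl\{1,\frac1{\E_i\rho_t}\Bigr\},\qquad D_{t,i}=\chi_{t,i}\,(F_t-\E_iF_t).
\]
For $i$-compatible $\omega,\omega'\in\Omega_t$, with $\alpha=\omega^-$ and $\beta=\omega^i$, let
\begin{equation}\label{eq:pi}
\pi^i_t(\omega,\omega')=\pi^i_{t-1}(\alpha,\beta)\,\mu_t(\omega\mid\alpha,\beta)\,\mu_t(\omega'\mid\beta,\alpha)\,
\Bigl(1+\tfrac14\bigl\langle D_{t,i}(\omega),D_{t,i}(\omega')\bigr\rangle\Bigr).
\end{equation}
The last factor in \eqref{eq:pi} is called the \emph{tilt}.
\end{definition}

Without the tilt, the two ends of an edge would be independent given their $(t-1)$-views. The tilt favors pairs in which $f_t$ moves in the same direction at both ends. Note that
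\begin{equation}\label{eq:rho}
0<\rho_t\le R,\qquad \E_-\rho_t=1,\qquad |F_t|^2=\int_0^\infty F_t=\rho_t .
\end{equation}

\begin{lemma}\label{lem:valid}
For every $f$, every $i\in[\Delta]$ and every $t\ge0$ for which the objects are defined, the following holds.
\begin{enumerate}
\item $\mu_t$ is a distribution with full support. Under $\mu_t$, the pair $(\omega^-,\omega^i)$ has law $\pi^i_{t-1}$, and $\omega^1,\dots,\omega^\Delta$ are independent given $\omega^-$.
\item The tilt lies in $[1/2,R]$. Moreover, $\pi^i_t$ is a symmetric distribution, both of its marginals are $\mu_t$, and its support is the set of all $i$-compatible pairs.
\item $\mu_t$ and $\pi^i_t$ depend continuously on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. The first item is trivial for $t=0$. For $t\ge1$ it follows from the second item for $t-1$ and the bijection in Section \ref{sec:prelim}.

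For the second item, drop the indices of $F,\rho,\chi,D$, and let a prime denote evaluation at $\omega'$. The functions $F$ and $\E_iF$ take values in $[0,1]$ and vanish outside $(0,R)$, and $\E_iF$ has integral $\E_i\rho$. Therefore
\[
\langle D,D'\rangle\ \ge\ -\chi\chi'\bigl(\langle \E_iF,F'\rangle+\langle F,(\E_iF)'\rangle\bigr)\ \ge\ -\chi\,\E_i\rho-\chi'\,(\E_i\rho)'\ \ge\ -2,
\]
and also $\langle D,D'\rangle\le R$. Hence the tilt lies in $[1/2,1+R/4]\subseteq[1/2,R]$. Since $\E_iD=0$, summing \eqref{eq:pi} over $\omega'$ gives $\pi^i_{t-1}(\alpha,\beta)\mu_t(\omega\mid\alpha,\beta)=\mu_t(\omega)$. Symmetry and positivity follow from \eqref{eq:pi} and the corresponding properties of $\pi^i_{t-1}$.

For the third item, all the denominators in the definition are positive, and $\rho\mapsto\mathbf 1_{(0,\rho)}$ is a continuous map into $H$.
\end{proof}

By the first two items, truncating a sample of $\mu_t$ to a smaller radius $s$ gives a sample of $\mu_s$. For a function $g$ on $\Omega_t$ and $-1\le s\le t$, we denote by $g_s:\Omega_s\to\R$ the expectation of $g$ under $\mu_t$ given the $s$-view. Thus $g_{-1}=\E g$, $g_t=g$, and $g_{s-1}=\E_-g_s$.

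The next lemma chooses $f$ so that the tilts follow the predictions of a given algorithm.

\begin{lemma}\label{lem:fixed}
Let $A:\Omega_T\to\{0,1\}$ and $y=A+p$. There exists $f$ such that, under the distributions defined by $f$, we have $f_t=y_t$ for all $0\le t\le T$.
\end{lemma}

\begin{proof}
The possible $f$ form a cube. Map $f$ to $(y_0,\dots,y_T)$, where the conditional expectations are taken under the distribution $\mu_T$ defined by $f$. This maps the cube to itself, and it is continuous by Lemma \ref{lem:valid}. Take a fixed point.
\end{proof}

For every $A$ we fix one such $f$, and we define the \emph{value} of $A$ by
\[
\val(A)=\frac1\Delta\sum_{i\in[\Delta]}\E_{\pi^i_T}\bigl[p\bigl(A(\omega)+A(\omega')\bigr)-A(\omega)A(\omega')\bigr].
\]

\section{Bounding the correlation between neighbors}\label{sec:correlation}

Our goal in this section is an upper bound on $\val(A)$. For $-1\le t\le T$ and a function $g$ on $\Omega_t$ with values in $\R$ or $H$, let
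\[
B_t(g)=\frac1\Delta\sum_{i\in[\Delta]}\E_{\pi^i_t}\bigl\langle g(\omega),g(\omega')\bigr\rangle,\qquad \|g\|^2=\E_{\mu_t}|g|^2 .
\]
In particular $B_{-1}(g)=|g|^2$. For a family $r=(r_i)_{i\in[\Delta]}$, where $r_i$ is a function on the $i$-compatible pairs of $(t-1)$-views, let $\|r\|^2=\frac1\Delta\sum_i\E_{\pi^i_{t-1}}|r_i|^2$.

We start by showing that, on average, a single neighbor has little influence on a vertex. For $g$ on $\Omega_t$ with $t\ge0$, put $I_ig=\E_ig-\E_-g$ and $Ig=(I_ig)_{i\in[\Delta]}$.

\begin{lemma}\label{lem:influence}
We have $\sum_i\E_-|I_ig|^2\le\E_-|g-\E_-g|^2\le \E_-|g|^2$ pointwise. In particular, $\|Ig\|\le\|g-\E_-g\|/\sqrt\Delta\le\|g\|/\sqrt\Delta$.
\end{lemma}

\begin{proof}
Condition on $\omega^-$. The function $I_ig$ is the orthogonal projection of $g-\E_-g$ onto the mean zero functions of $\omega^i$. These $\Delta$ subspaces are pairwise orthogonal, since $\omega^1,\dots,\omega^\Delta$ are independent. The claim is now Bessel's inequality.
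\end{proof}

For a real function $g$ on $\Omega_t$ and $0\le s\le t\le T$, define
\[
v_s(g)=\|g_s-g_{s-1}\|^2,\qquad h_s(g)=\E_-\bigl[(g_s-g_{s-1})F_s\bigr],
\]
and let $v_{-1}(g)=0$. So $h_s(g)$ maps $\Omega_{s-1}$ to $H$, and $\sum_s v_s(g)=\Var(g)$. The next lemma describes the effect of one round.

\begin{lemma}\label{lem:step}
For $0\le t\le T$ and $g:\Omega_t\to\R$, we have $\|h_t(g)\|^2\le v_t(g)$ and
\[
B_t(g)\ \ge\ B_{t-1}(g_{t-1})+\tfrac14B_{t-1}\bigl(h_t(g)\bigr)-\delta\bigl(6v_t(g)+v_{t-1}(g)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\gamma=g-g_{t-1}$, $h=h_t(g)$, $v=v_t(g)$ and $v'=v_{t-1}(g)$, and drop the index $t$ from $F,\rho,\chi,D$. By Cauchy--Schwarz and \eqref{eq:rho}, we have $|h|^2\le\E_-\gamma^2\cdot\E_-|F|^2=\E_-\gamma^2$, so $\|h\|^2\le v$.

Let $w_i=\E_i[gD_i]$. By \eqref{eq:pi}, $B_t(g)=X+\frac14Y$, where
\[
X=\frac1\Delta\sum_i\E_{\pi^i_{t-1}}\bigl[\E_ig(\alpha,\beta)\,\E_ig(\beta,\alpha)\bigr],\qquad
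Y=\frac1\Delta\sum_i\E_{\pi^i_{t-1}}\bigl\langle w_i(\alpha,\beta),w_i(\beta,\alpha)\bigr\rangle .
\]

We first bound $X$. Substituting $\E_ig(\alpha,\beta)=g_{t-1}(\alpha)+I_ig(\alpha,\beta)$ and using the symmetry of $\pi^i_{t-1}$, we get
\[
X\ \ge\ B_{t-1}(g_{t-1})+\frac2\Delta\sum_i\E_{\pi^i_{t-1}}\bigl[I_ig(\alpha,\beta)\,g_{t-1}(\beta)\bigr]-\|Ig\|^2 .
\]
If $t=0$ then $Ig=0$. If $t\ge1$, then $I_ig$ has mean zero given $\alpha$, and $\beta^-=\alpha^i$ is determined by $\alpha$. So in the middle term we may replace $g_{t-1}(\beta)$ by $g_{t-1}(\beta)-g_{t-2}(\beta^-)$, whose norm is $\sqrt{v'}$. By Lemma \ref{lem:influence}, $\|Ig\|\le\sqrt{v/\Delta}$. In both cases
\begin{equation}\label{eq:X}
X\ \ge\ B_{t-1}(g_{t-1})-2\sqrt{vv'/\Delta}-v/\Delta\ \ge\ B_{t-1}(g_{t-1})-\delta(2v+v').
\end{equation}

We next bound $Y$. Note that $w_i$ is $\chi_i$ times the covariance of $g$ and $F$ given $(\omega^-,\omega^i)$. This covariance does not change if we replace $g$ by $\gamma$ and $F$ by $\bar F=F-\E_-F$. We have $\E_-[\gamma\bar F]=h$, $\E_i\gamma=I_ig$ and $\E_i\bar F=I_iF$. Hence $w_i(\alpha,\beta)=h(\alpha)+r_i(\alpha,\beta)$, where
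\[
r_i=\chi_i\,I_i(\gamma\bar F)\ -\ \chi_i\,I_ig\cdot I_iF\ -\ (1-\chi_i)\,h .
\]
Both $\bar F$ and $I_iF$ take values in $[-1,1]$ and vanish outside $(0,R)$, so their norms in $H$ are at most $\sqrt R$. By Lemma \ref{lem:influence}, each of the first two families on the right therefore has norm at most $\delta\sqrt v$. For the third family, we have $0\le1-\chi_i\le|\E_i\rho-1|=|I_i\rho|$. By Lemma \ref{lem:influence} and \eqref{eq:rho},
\[
\frac1\Delta\sum_i\E_-(1-\chi_i)^2\ \le\ \frac{\E_-\rho^2}{\Delta}\ \le\ \frac R\Delta=\delta^2
\]
pointwise. As $h$ depends only on $\omega^-$, the third family has norm at most $\delta\|h\|\le\delta\sqrt v$. It follows that $\|r\|\le3\delta\sqrt v$, and so
\begin{equation}\label{eq:Y}
Y\ \ge\ B_{t-1}(h)-2\|h\|\|r\|-\|r\|^2\ \ge\ B_{t-1}(h)-15\delta v .
\end{equation}
Combining \eqref{eq:X} and \eqref{eq:Y} proves the lemma.
\end{proof}

The term $B_{t-1}(h_t(g))$ could be small if neighbors never made their decisions in the same round. This is how rounding algorithms work, as they use a defective coloring to let neighbors take turns. The following lemma shows that under the tilted distributions no function of the view, and so no schedule, is noticeably negatively correlated along the edges.

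\begin{lemma}\label{lem:psd}
For $-1\le t\le T$ and $g:\Omega_t\to\R$,
\[
B_t(g)\ \ge\ (\E g)^2+\frac14\sum_{s=0}^t\bigl|\E h_s(g)\bigr|^2-10\delta\Var(g).
\]
\end{lemma}

\begin{proof}
We use induction on $t$, where the case $t=-1$ is an equality. Applying Lemma \ref{lem:step} to $g_t,\dots,g_0$ and summing gives
\[
B_t(g)\ \ge\ (\E g)^2+\frac14\sum_{s=0}^tB_{s-1}\bigl(h_s(g)\bigr)-7\delta\Var(g).
\]
The finitely many values of $h_s(g)$ span a finite dimensional subspace of $H$. Apply the induction hypothesis to each coordinate of $h_s(g)$ in an orthonormal basis of this subspace, omit the nonnegative middle term, and add up. This gives
\[
B_{s-1}\bigl(h_s(g)\bigr)\ \ge\ |\E h_s(g)|^2-10\delta\|h_s(g)\|^2\ \ge\ |\E h_s(g)|^2-10\delta\, v_s(g).
\]
The lemma follows since $7+10/4\le10$.
\end{proof}

So far $f$ was arbitrary. From now on we fix $A$, let $y=A+p$, and take $f$ from Lemma \ref{lem:fixed}, so that $\rho_s=y_s/y_{s-1}$. Let $\Ent(y)=\E[y\ln y]-(\E y)\ln(\E y)$, and let $\varphi(z)=z\ln z-z+1\ge0$.

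\begin{lemma}\label{lem:entropy}
$\displaystyle\sum_{s=0}^T|\E h_s(y)|^2\ \ge\ \frac{\Ent(y)^2}{4(T+1)}$.
\end{lemma}

\begin{proof}
We first note that for all $z>0$,
\begin{equation}\label{eq:phi}
\varphi(z)\le2(z-1)\ln\frac{1+z}2 .
\end{equation}
Indeed, for $z\ge1$ the concavity of the logarithm gives $\varphi(z)=\int_1^z\ln u\,du\le(z-1)\ln\frac{1+z}2$. For $z\le1$, the inequality $\ln u\le u-1$ shows that the left side of \eqref{eq:phi} is at most $(z-1)^2$ and that the right side is at least $(z-1)^2$.

The function $e(z)=1/(1+z)$ is a unit vector of $H$, and $\langle F_s,e\rangle=\ln(1+\rho_s)$. Since $y_s-y_{s-1}=y_{s-1}(\rho_s-1)$ has mean zero,
\[
|\E h_s(y)|\ \ge\ \langle\E h_s(y),e\rangle=\E\Bigl[y_{s-1}(\rho_s-1)\ln\frac{1+\rho_s}2\Bigr]\ \ge\ \frac12\,\E\bigl[y_{s-1}\varphi(\rho_s)\bigr].
\]
Using $\E_-y_s=y_{s-1}$, we have $\E[y_{s-1}\varphi(\rho_s)]=\E[y_s\ln y_s]-\E[y_{s-1}\ln y_{s-1}]$. Summing over $s$ yields $\sum_s|\E h_s(y)|\ge\Ent(y)/2$, and the lemma follows by Cauchy--Schwarz.
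\end{proof}

Putting the last two lemmas together bounds the value of every $A$.

\begin{corollary}\label{cor:value}
There is an absolute constant $c_0\in(0,1/4]$ such that for every $A:\Omega_T\to\{0,1\}$,
\[
\val(A)\ \le\ p^2\Bigl(1-\min\Bigl\{\frac14,\frac{c_0k^2}{T+1}\Bigr\}\Bigr)+\frac4{\sqrt{p\Delta}} .
\]
\end{corollary}

\begin{proof}
Let $a=\E A$. We have $\val(A)=2pa-B_T(A)$, $B_T(A)-a^2=B_T(y)-(\E y)^2$ and $\Var(y)\le1/4$. By Lemmas \ref{lem:psd} and \ref{lem:entropy},
\[
\val(A)\ \le\ p^2-(a-p)^2-\frac{\Ent(y)^2}{16(T+1)}+\frac52\,\delta,
\]
and $\frac52\delta\le4/\sqrt{p\Delta}$. If $|a-p|\ge p/2$ we are done, so assume that $p/2<a<3p/2$.

Let $z=(1+p)/(a+p)$ and $\psi(z)=\varphi(z)/z=\ln z-1+1/z$. Since $\varphi\ge0$, keeping only the views on which $A=1$ gives
\[
\Ent(y)=(a+p)\,\E\,\varphi\Bigl(\frac y{a+p}\Bigr)\ \ge\ a(a+p)\varphi(z)=a(1+p)\psi(z).
\]
Here $z\ge\frac25(2^k+1)\ge\frac65$, and $\psi$ is positive and increasing on $(1,\infty)$. The ratio $\psi(\frac25(2^k+1))/k$ is positive for every $k\ge1$ and tends to $\ln2$, so it is at least some constant $c_1\in(0,1]$. Hence $\Ent(y)\ge c_1kp/2$, and we may take $c_0=c_1^2/64$.
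\end{proof}

\section{Finding a hard graph}\label{sec:graph}

The distributions above describe an infinite tree in which colors repeat. We now pass to a finite graph, and then replace the colors by distinct identifiers. Let $K\le2\Delta^{T+1}$ be the number of vertices in a ball of radius $T+1$ of the tree, and set
\[
\tau=\frac1{48\Delta^2K},\qquad N=\Bigl\lceil\frac{K^2R^{2T+2}}\tau\Bigr\rceil,\qquad S=\Bigl\lceil\frac{|\Omega_{T+1}|}\tau\Bigr\rceil .
\]
None of these parameters depends on $A$ or $f$.

\begin{lemma}\label{lem:rainbow}
For every $f$, a sample of $\mu_{T+1}$ is rainbow with probability at least $1-\tau$.
\end{lemma}

\begin{proof}
We claim that for $0\le t\le T+1$ and every set $L$ of vertices at distance exactly $t$ from $o$, the probability under $\mu_t$ that $L$ receives any prescribed colors, given any value of $\omega^-$, is at most $(R^t/N)^{|L|}$.

This is clear for $t=0$. Let $t\ge1$, condition on $\omega^-=\alpha$, and let $L_i$ be the part of $L$ in the branch of $o_i$. The colors of $L_i$ are determined by $\beta=\omega^i$, and these views are independent for different $i$. By \eqref{eq:pi} and Lemma \ref{lem:valid},
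\[
\pi^i_{t-1}(\beta\mid\alpha)\ \le\ R\cdot\mu_{t-1}(\beta\mid\alpha^i,\alpha^-).
\]
The vertices of $L_i$ are at distance $t-1$ from $o_i$. If $t\ge2$, their colors are determined by the views $\beta^j$ with $j\ne i$, so under $\mu_{t-1}$ they are independent of $\beta^i$ given $\beta^-$. If $t=1$, the conditioning is trivial. By induction, a nonempty $L_i$ receives its prescribed colors with probability at most $R(R^{t-1}/N)^{|L_i|}$. Multiplying over $i$ proves the claim.

Now take two distinct vertices, the deeper of which is at depth $t$. By the claim, they have the same color with probability at most $R^t/N$ if their depths differ, and at most $N(R^t/N)^2$ otherwise. A union bound over fewer than $K^2$ pairs completes the proof.
\end{proof}

We call a vertex of a graph \emph{intact} if all the vertices within distance $T$ of it have degree $\Delta$.

\begin{lemma}\label{lem:graph}
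For every $A:\Omega_T\to\{0,1\}$ there is a simple bipartite graph $G=(V,E)$, with ports in $[\Delta]$ and vertex colors in $[N]$, such that $|V|\le2S$, $E\neq\emptyset$, and the following holds.
\begin{enumerate}
\item The $T$-view of every intact vertex is rainbow.
\item If $x:V\to\{0,1\}$ assigns to every intact vertex the value of $A$ on its $T$-view, then $Q(x)\le(\val(A)+1/\Delta)|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the distributions that define $\val(A)$. For every rainbow $\omega\in\Omega_{T+1}$, put $\lfloor S\mu_{T+1}(\omega)\rfloor$ vertices of \emph{type} $\omega$ on each of the two sides, and give them the color $\omega(o)$. By Lemma \ref{lem:rainbow} and the choice of $S$, each side has between $(1-2\tau)S$ and $S$ vertices.

Let $n_i(\alpha,\beta)$ be the number of vertices on one side whose type satisfies $(\omega^-,\omega^i)=(\alpha,\beta)$. Then $n_i(\alpha,\beta)\le S\pi^i_T(\alpha,\beta)$, and for each $i$ the differences add up to at most $2\tau S$. For every $i$ and $(\alpha,\beta)$, add a matching of size $m_i(\alpha,\beta)=\min\{n_i(\alpha,\beta),n_i(\beta,\alpha)\}$ between the left vertices counted by $n_i(\alpha,\beta)$ and the right vertices counted by $n_i(\beta,\alpha)$, and give its edges port $i$. As $\pi^i_T$ is symmetric,
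\begin{equation}\label{eq:short}
m_i(\alpha,\beta)\le S\pi^i_T(\alpha,\beta),\qquad\sum_{\alpha,\beta}\bigl(S\pi^i_T(\alpha,\beta)-m_i(\alpha,\beta)\bigr)\le4\tau S .
\end{equation}
In particular, $(1-4\tau)S\Delta\le|E|\le S\Delta$.

If a vertex has type $\omega$ and its neighbor through port $i$ has type $\omega'$, then $(\omega')^-=\omega^i$. So this neighbor has the color $\omega(o_i)$, and since $\omega$ is rainbow there are no parallel edges. The same identity shows, by induction on $t\le T$, that if all the vertices within distance $t$ of $v$ have degree $\Delta$, then the $t$-view of $v$ is the truncation of its type. Thus an intact vertex of type $\omega$ has the $T$-view $\omega^-$, which proves the first item.

Let $\tilde x$ assign the value $A(\omega^-)$ to every vertex of type $\omega$. Every edge contributes a number in $[-1,1]$ to $Q$, and $|\val(A)|\le1$. Hence \eqref{eq:short} gives
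\[
Q(\tilde x)\ \le\ S\Delta\val(A)+4\tau S\Delta\ \le\ |E|\val(A)+8\tau S\Delta .
\]
By \eqref{eq:short}, at most $8\tau S\Delta$ vertices have degree less than $\Delta$. So at most $8\tau S\Delta K$ vertices are not intact, and $Q(x)\le Q(\tilde x)+16\tau S\Delta^2K$. Since $S\Delta\le2|E|$, we get $Q(x)\le(\val(A)+48\tau\Delta K)|E|$, which is the second item.
\end{proof}

It remains to handle algorithms that use identifiers.

\begin{lemma}\label{lem:main}
There is an absolute constant $b$ with the following property. Suppose that $\log^{(3)}n\ge b(T+1)\log\Delta$. For every deterministic $T$-round algorithm with outputs in $\{0,1\}$, there is an $n$-vertex bipartite graph with maximum degree at most $\Delta$ and $E\ne\emptyset$, and an assignment of the identifiers $[n]$, on which the output $x$ satisfies
\[
\frac{Q(x)}{|E|}\ \le\ p^2\Bigl(1-\min\Bigl\{\frac14,\frac{c_0k^2}{T+1}\Bigr\}\Bigr)+\frac5{\sqrt{p\Delta}} .
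\]
\end{lemma}

\begin{proof}
Let $s=2S$ and $M=2^{|\Omega_T|}$. Since $R\le\Delta$, both $K$ and $N$ are at most $\Delta^{O(T+1)}$. Hence $|\Omega_{T+1}|=N^K$, $s$ and $s^N$ are at most $2^{\Delta^{O(T+1)}}$. So if $b$ is large enough, then $[n]$ contains disjoint sets $J_1,\dots,J_N$, each of size greater than $Ns^2M^{s^N}$.

For $z\in J_1\times\dots\times J_N$, define $A_z:\Omega_T\to\{0,1\}$ as follows. If $\omega$ is rainbow, replace every color $c$ in $\omega$ by $z_c$, and let $A_z(\omega)$ be the output of an intact vertex with this identifier view. Such a vertex exists in a legal input, namely a tree of depth $T+1$ together with isolated vertices. If $\omega$ is not rainbow, let $A_z(\omega)=0$. There are $M$ possible functions, so by Claim \ref{claim:box} there are sets $J'_c\subseteq J_c$ of size $s$ and one function $A$ such that $A_z=A$ for all $z\in J'_1\times\dots\times J'_N$.

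Take the graph that Lemma \ref{lem:graph} provides for $A$. Give the vertices of color $c$ distinct identifiers from $J'_c$, and give the unused identifiers to new isolated vertices. Let $v$ be an intact vertex of the original graph, with $T$-view $\omega$. As $\omega$ is rainbow, the identifier view of $v$ uses at most one element of each $J'_c$. So it is obtained from $\omega$ by some $z\in J'_1\times\dots\times J'_N$, and $v$ outputs $A_z(\omega)=A(\omega)$. The bound now follows from Lemma \ref{lem:graph} and Corollary \ref{cor:value}, since $1/\Delta\le1/\sqrt{p\Delta}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds are obtained by choosing the parameters in Lemma \ref{lem:main}.

\subsection{Lower bound for rounding}

\begin{theorem}\label{thm:rounding}
There are absolute constants $c,C>0$ such that the following holds. Let $k\ge1$, $0<\eps\le1/8$, $\Delta=\lceil26\cdot2^{5k}/\eps^2\rceil$ and $\log^{(3)}n\ge Ck^3/\eps^2$. Every deterministic algorithm that solves the $(k,\eps)$-rounding problem on all $n$-vertex bipartite graphs of maximum degree at most $\Delta$ takes more than $ck^2/\eps-1$ rounds.
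\end{theorem}

\begin{proof}
Let $c=c_0/2$, and suppose that the algorithm takes $T$ rounds with $T+1\le ck^2/\eps$. Since $\log\Delta=O(k/\eps)$, we have $b(T+1)\log\Delta=O(k^3/\eps^2)$, so Lemma \ref{lem:main} applies if $C$ is large enough. The minimum in that lemma is at least $2\eps$, and $5/\sqrt{p\Delta}<\eps p^2$ by the choice of $\Delta$. Hence $Q(x)<(1-\eps)p^2|E|$ on some input, a contradiction.
\end{proof}

\subsection{Lower bound for maximum cut}

\begin{theorem}\label{thm:cut}
Let $0\le\eps<1/2$. If a deterministic $T$-round algorithm computes a $(1/2-\eps)$-approximate maximum cut in all $n$-vertex bipartite graphs of maximum degree at most $\Delta$, then
\[
T+1=\Omega\Bigl(\min\Bigl\{\frac1\eps,\ \sqrt\Delta,\ \frac{\log^{(3)}n}{\log^{(4)}n}\Bigr\}\Bigr),
\]
where the first term is omitted if $\eps=0$.
\end{theorem}

\begin{proof}
Let $\Delta'=\lceil(60(T+1)/c_0)^2\rceil$. If $\Delta<\Delta'$ then $T+1=\Omega(\sqrt\Delta)$. If $\log^{(3)}n<b(T+1)\log\Delta'$ then $T+1=\Omega(\log^{(3)}n/\log^{(4)}n)$. Otherwise, apply Lemma \ref{lem:main} with $k=1$ and the degree bound $\Delta'$. For $k=1$ the size of the cut defined by $x$ is $2Q(x)$, so on some bipartite graph the fraction of edges that are cut is at most
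\[
\frac12-\frac{c_0}{2(T+1)}+\frac{15}{\sqrt{\Delta'}}\ \le\ \frac12-\frac{c_0}{4(T+1)} .
\]
The maximum cut of a bipartite graph contains all of its edges, and so $\eps\ge c_0/(4(T+1))$.
\end{proof}

\subsection{Optimality of the bounds}

For completeness, we recall how the algorithm of \cite{GK21,FGGKR23} solves the $(k,\eps)$-rounding problem. It relies on the following result of Ghaffari and Kuhn \cite{GK21}. Given nonnegative edge weights, a number $\theta\in(0,1)$ and a proper $O(\Delta^2)$-coloring, one can compute in $O(1/\theta+\log^*\Delta)$ deterministic rounds a coloring with $O(1/\theta)$ colors in which the monochromatic edges carry at most a $\theta$ fraction of the total weight. The initial coloring takes $O(\log^* n)$ rounds \cite{Lin92}.

\begin{claim}[\cite{GK21,FGGKR23}]\label{claim:upper}
For $0<\eps\le1$, the $(k,\eps)$-rounding problem can be solved deterministically in $O(k^2/\eps+k\log^*\Delta+\log^* n)$ rounds.
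\end{claim}

\begin{proof}
Write $Q=U-W$, where $W(x)=\sum_{\{u,v\}\in E}x_ux_v$ and $U$ is linear. Let $\theta=\eps/(8k)$ and $\eta_j=(1+4\theta)^{k-j}$, and start with $x\equiv p$. In step $j=1,\dots,k$, compute the above coloring for the weights $x_ux_v$, and let $W'$ be the part of $W$ that comes from the bichromatic edges. Go over the color classes one by one, and let each vertex replace $x_v$ by $0$ or by $2x_v$ so that $U-\eta_jW'$ does not decrease. This is possible because the expression is affine in $x_v$, and no term involves two vertices of the same class.

If $x'$ is the assignment after the step, then the monochromatic edges contribute at most $4\theta W(x)$ to $W(x')$. Hence $U(x')-\eta_jW(x')\ge U(x)-\eta_{j-1}W(x)$. After $k$ steps the assignment is integral, and its objective is at least $(2-\eta_0)p^2|E|\ge(1-\eps)p^2|E|$.
\end{proof}

For the degree in Theorem \ref{thm:rounding} we have $\log^*\Delta=O(k/\eps)$, so Claim \ref{claim:upper} gives $O(k^2/\eps+\log^* n)$ rounds. This matches Theorem \ref{thm:rounding} up to a constant factor and the additive $\log^* n$ term. For $k=1$, that term is necessary as well by \cite{BE20}, and we obtain the exact complexity of maximum cut.

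\begin{corollary}
Let $4\le1/\eps\le\log^{(3)}n/\log^{(4)}n$. The deterministic complexity of computing a $(1/2-\eps)$-approximate maximum cut in $n$-vertex graphs in the LOCAL model is $\Theta(1/\eps+\log^* n)$. A deterministic $1/2$-approximation requires $\Omega(\log^{(3)}n/\log^{(4)}n)$ rounds.
\end{corollary}

\end{document}
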